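\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random play in Waiter-Client games]{Random play is nearly optimal for Client in Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Waiter-Client game with bias $b$, Waiter repeatedly presents $b+1$ new elements of a board $X$, Client keeps one of them, and Waiter tries to make him collect a winning set. We prove that, whatever the winning sets are, Client can do little better than choose at random. The threshold bias against a perfect Client is within an absolute constant factor of the threshold bias against a random Client, provided the latter is at least a constant multiple of $\ln|X|$. Moreover, if Waiter can beat a random Client within $t$ rounds with probability $\frac12$, then she can beat every Client within $(1+\eps)t$ rounds once the bias is divided by $O(\ln^3t)$. A factor of order $\ln t/\ln\ln t$ is necessary here. As an application, Waiter can force any spanning tree $T$ of $K_n$ within $(1+o(1))n$ rounds whenever $b\Delta(T)\le n/\ln^9n$. This range is optimal up to the logarithmic factor.
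\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positional games}
A positional game is specified by a finite set $X$, the \emph{board}, and a family $\F\subset2^X$ of \emph{winning sets}; see \cite{Beck,HKSS} for background. In the Maker-Breaker game with bias $b$, the players take turns, Maker taking one element and Breaker up to $b$ elements, and Maker tries to collect a winning set. Chv\'atal and Erd\H{o}s~\cite{CE} noticed that the outcome of such a game can often be predicted by letting the players move at random. This heuristic is known as the \emph{probabilistic intuition}.

Sometimes there is a concrete reason behind it. Bednarska and \L uczak~\cite{BL} showed that, for building a fixed graph in $K_n$, a random strategy for Maker is optimal up to a constant factor in the bias. For Maker-Breaker games this is not a general phenomenon. The Hamiltonicity game has threshold bias $(1+o(1))n/\ln n$~\cite{Kr11}, yet a random Breaker loses it with a linear bias, and a random Maker loses it with bias $1$~\cite{GS,KK}. We will see that for Waiter-Client games it is a general phenomenon.

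\subsection{Waiter-Client games}
In each round of the $b$-biased Waiter-Client game on $(X,\F)$, Waiter offers $b+1$ elements that were not offered before. Client keeps one and the others are discarded. Waiter wins as soon as Client holds a winning set, and she loses if she runs out of moves before that. These games go back to Beck (see \cite{Beck}), who called them Picker-Chooser games.

Most work on them concerns two quantities. The \emph{threshold bias} $b_{WC}(\F)$ is the largest $b$ for which Waiter has a winning strategy, or $0$ if there is none. The \emph{duration} $\tau_{WC}(\F,b)$ is the least number of rounds within which she can force a win. Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge~\cite{CGHHMM} determined the duration, exactly or asymptotically, for several games on $K_n$, using a separate strategy for each game.

Client has one strategy that makes sense in every game: keep a uniformly random element of each offer. We call such a player the \emph{random Client}. Many known bounds come from this strategy or from its derandomisation, see e.g.~\cite{BHKL,Dv}. Let $b_{RC}(\F)$ and $\tau_{RC}(\F,b)$ be defined as above, except that Waiter only has to beat the random Client with probability at least $\frac12$. Clearly
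$$
b_{WC}(\F)\le b_{RC}(\F)\qquad\text{and}\qquad\tau_{RC}(\F,b)\le\tau_{WC}(\F,b).
$$
We prove approximate converses of both inequalities for arbitrary $\F$.

\medskip

{\bf Threshold bias.} Let $X_p$ contain each element of $X$ independently with probability $p$. Let $p_c(\F)$ be the value of $p$ at which $X_p$ contains a winning set with probability $\frac12$. Confirming a conjecture from~\cite{BHL}, Nenadov~\cite{Ne23} showed that $b_{WC}(\F)$ has order $1/p_c(\F)$ when $\F$ consists of the copies of a fixed graph. Very recently he extended the lower bound to all games.

\begin{thm}[Nenadov~\cite{Ne26}]\label{thm:nenadov}
There is a constant $\alpha>0$ such that, for every $(X,\F)$, Waiter wins the $b$-biased game whenever $b+1\le\alpha/p_c(\F)$.
\end{thm}

This bound need not have the right order. For instance, the connectivity and Hamiltonicity games on $K_n$ have linear threshold bias~\cite{BHKL}, while $1/p_c=(1+o(1))n/\ln n$. Our first result shows that the probabilistic intuition becomes two-sided if only Client is replaced by a random player.

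\begin{thm}\label{thm:threshold}
There is a constant $K$ such that every hypergraph $(X,\F)$ with $\varnothing\notin\F$ and $X\neq\varnothing$ satisfies
$$
b_{WC}(\F)\le b_{RC}(\F)\le K\max\{b_{WC}(\F),\ln|X|\}.
$$
\end{thm}

In particular, this determines the order of the threshold bias of every game on $K_n$ with $b_{RC}(\F)\gg\ln n$. To prove a lower bound on it, one may assume that Client plays at random. To prove an upper bound, no other strategy for Client is ever needed.

\medskip

{\bf Number of rounds.} Theorem~\ref{thm:nenadov} gives no control over the length of the game, and we know of no earlier result that does so for arbitrary winning sets. The following theorem is our main result.

\begin{thm}\label{thm:speed}
For every $\eps>0$ there is a constant $K$ such that the following holds for every hypergraph $(X,\F)$ and all positive integers $b,q,t$. If $\tau_{RC}(\F,q)\le t$ and $q\ge Kb\ln^3(2t)$, then
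$$
\tau_{WC}(\F,b)\le(1+\eps)t.
$$
\end{thm}

The loss in the bias does not depend on the size of the board. In contrast to Theorem~\ref{thm:threshold}, it cannot be made constant.

\begin{thm}\label{thm:example}
For all integers $m\ge2$ and $K\ge1$ there are a hypergraph $(X,\F)$ and a bias $b$ such that $t=\tau_{RC}(\F,Kb)$ satisfies $1\le t\le m^m$ and
$$
\tau_{WC}(\F,b)\ge\frac{m}{80K}\,t.
$$
\end{thm}

Thus $\ln^3(2t)$ cannot be replaced in Theorem~\ref{thm:speed} by an increasing function that is $o(\ln t/\ln\ln t)$.

We derive Theorem~\ref{thm:speed} from a comparison with a model studied by Ferber, Krivelevich, Sudakov and Vieira~\cite{FKSV} and by Conlon, Fox, Grinshpun and He~\cite{CFGH}. A \emph{query algorithm} adaptively picks elements of $X$ and learns whether they lie in $X_p$. The queried elements that do are its \emph{hits}, and it \emph{succeeds} if its hits contain a winning set. Let $\tau_Q(\F,p)$ be the least $t$ such that some algorithm, possibly randomised, makes at most $t$ hits and succeeds with probability at least $\frac12$.

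\begin{thm}\label{thm:query}
For every $\eps>0$ there is a constant $K$ such that the following holds for every hypergraph $(X,\F)$, all positive integers $b,t$ and all $p\in(0,1]$.
\begin{enumerate}
\item[(a)] If $\tau_Q(\F,p)\le t$ and $p\le1/(Kb\ln^2(2t))$, then $\tau_{WC}(\F,b)\le(1+\eps)t$.
\item[(b)] If $\tau_{WC}(\F,b)\le t$ and $p\ge\ln(2t)/b$, then $\tau_Q(\F,p)\le t$.
\end{enumerate}
\end{thm}

Part (b) is easy. Part (a) turns every algorithm for searching a random set into a fast strategy for Waiter that never fails.

\medskip

{\bf Fixed spanning trees.} For a tree $T$ on $n$ vertices, let $\F_T$ be the family of its copies in $K_n$. The unbiased game is well understood when the maximum degree is moderate.

\begin{thm}[Clemens et al.~\cite{CGHHMM}]
There is a constant $c>0$ such that $\tau_{WC}(\F_T,1)\in\{n-1,n\}$ whenever $n$ is large and $\Delta(T)\le c\sqrt n$.
\end{thm}

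The last problem in~\cite{CGHHMM} asks for the asymptotics of $\tau_{WC}(\F_T,b)$ when $b>1$. We solve it, except in a window of polylogarithmic width.

\begin{thm}\label{thm:tree}
Let $T$ be a tree on $n$ vertices and let $b\ge1$. If $b\Delta(T)\le n/\ln^9n$, then
$$
\tau_{WC}(\F_T,b)=(1+o(1))n.
$$
If $b\Delta(T)\ge n\ln n$ and $n$ is large, then Client wins.
\end{thm}

{\bf Fixed graphs.} Following~\cite{CFGH}, let $f(H,p)$ be the least number of queries with which a copy of $H$ can be found in an infinite random graph of density $p$, with probability at least $\frac12$. Let $\F_{n,H}$ be the family of copies of $H$ in $K_n$.

\begin{thm}\label{thm:fixed}
Let $H$ be a graph with at least one edge, and suppose that $f(H,p)=p^{-\gamma+o(1)}$ as $p\to0$. Then, for $b\to\infty$ and $n\ge b^{\gamma+1}$,
$$
\tau_{WC}(\F_{n,H},b)=b^{\gamma-1+o(1)}.
$$
\end{thm}

For $H=K_3,K_4,K_5$ it is shown in~\cite{CFGH} that $\gamma=\frac32,2,\frac83$. So these games last $b^{1/2+o(1)}$, $b^{1+o(1)}$ and $b^{5/3+o(1)}$ rounds, respectively.

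\medskip

{\bf Organisation of the paper.} Section~\ref{sec:offer} contains a lemma about a single round, on which our strategies for Waiter rest. Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:threshold}, Theorems~\ref{thm:speed} and~\ref{thm:query} in Section~\ref{sec:speed}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}. Section~\ref{sec:Kn} treats the two games on $K_n$. Section~\ref{sec:conclusion} adds a comparison with Maker-Breaker games and some open problems.

\medskip

{\bf Notation.} We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. For any set $Z$, the random subset $Z_p$ is defined like $X_p$. A set is \emph{complete} if it contains a member of $\F$.

A \emph{position} is a pair $(C,U)$ of disjoint subsets of $X$, where Client holds $C$ and Waiter may offer the elements of $U$. It is \emph{won}, for a given bias, if Waiter can force Client's set to become complete. A won position remains won if $C$ or $U$ is enlarged. We have not optimised any constants.

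\section{Finding a good offer}\label{sec:offer}

Suppose that Waiter measures her prospects by the average of some cost over a random completion of the position. The lemma in this section finds an offer that lowers this average whichever element Client keeps. Offering elements of almost equal weight is a familiar idea from the weight function method~\cite{Beck,BB}. Here the cost is an arbitrary monotone function, so we also have to control how the offered elements interact.

Let $Z$ be a finite set, let $g:2^Z\to[0,\infty)$ be non-increasing, and let $S=Z_p$. For $x\in Z$ and $A\subset Z$ put
$$
\mu=\E g(S),\qquad D_x(A)=g(A-x)-g(A+x)\ge0,\qquad I_x=\E D_x(S).
$$
We call $I_x$ the \emph{influence} of $x$. For every non-negative function $\phi$ and every $Q\subset Z$ we have $\E[\phi(S)\one_{S\cap Q=\varnothing}]=(1-p)^{|Q|}\,\E\phi(S\setminus Q)$. Hence, if $p|Q|\le\frac12$,
\begin{equation}\label{eq:delete}
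\E[\phi(S)\one_{S\cap Q=\varnothing}]\le\E\phi(S\setminus Q)\le2\,\E\phi(S).
\end{equation}
In particular, $I_x\le\E g(S-x)\le2\mu$ when $p\le\frac12$.

\begin{lemma}\label{lem:offer}
Let $0<\delta\le1$, let $r\ge2$ be an integer, and let $0<p\le\delta/(250r)$. Suppose that, for some $0<I\le2\mu$, at least
$$
\frac{50r}{\delta}\ln\frac{16\mu}{\delta I}
$$
elements $x\in Z$ satisfy $I\le I_x\le2I$. Then there is a set $R\subset Z$ of size $r$ such that
$$
\E g\big((S\setminus R)+x\big)\le\mu-(1-\delta)I\qquad\text{for every }x\in R.
$$
\end{lemma}

\begin{proof}
Put $a=\lceil32/\delta\rceil$ and $k=\lceil\ln(16\mu/(\delta I))\rceil$. The logarithm exceeds $2$, so rounding it up costs a factor of at most $\frac32$. Also $a\le33/\delta$. We can therefore fix a set $Y$ of exactly $ark$ elements with influences in $[I,2I]$. Note that
$$
\Prob(|S\cap Y|\ge k)\le\binom{ark}{k}p^k\le(earp)^k\le e^{-k}.
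$$
The function $g(S-x)$ is non-increasing in $S$, so Harris's inequality gives
\begin{equation}\label{eq:harris}
\E\big[D_x(S)\one_{|S\cap Y|\ge k}\big]\le\E\big[g(S-x)\one_{|S\cap Y|\ge k}\big]\le2\mu e^{-k}\le\frac{\delta I}{8}.
\end{equation}

For $x\in Q\subset Y$ let
$$
L_x(Q)=\E\big[D_x(S)\one_{S\cap(Q-x)\ne\varnothing}\big].
$$
This bounds how much influence $x$ can lose when the rest of $Q$ is discarded. Choose $Q$ uniformly among the subsets of $Y$ of size $2r$, and condition on $x\in Q$. A fixed set with fewer than $k$ elements in $Y$ meets $Q-x$ with probability at most $2rk/|Y|\le\delta/16$. Together with \eqref{eq:harris}, this shows that the conditional expectation of $L_x(Q)$ is at most
$$
\frac{\delta}{16}\cdot2I+\frac{\delta I}{8}=\frac{\delta I}{4}.
$$
Hence some $Q$ satisfies $\sum_{x\in Q}L_x(Q)\le r\delta I/2$. At least $r$ of its elements have $L_x(Q)\le\delta I/2$. Let $R=\{x_1,\dots,x_r\}$ consist of $r$ such elements.

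For $x\in R$ we have $L_x(R)\le L_x(Q)$, and $D_x(A)$ does not depend on whether $x\in A$. So the first inequality in \eqref{eq:delete} yields
\begin{equation}\label{eq:gain}
\E D_x(S\setminus R)\ge I_x-L_x(R)\ge(1-\delta/2)I.
\end{equation}
Next, remove $x_1,\dots,x_r$ from $S$ one at a time. By the second inequality in \eqref{eq:delete},
\begin{equation}\label{eq:loss}
\E g(S\setminus R)-\mu=\sum_{i=1}^rp\,\E D_{x_i}\big(S\setminus\{x_1,\dots,x_{i-1}\}\big)\le4prI\le\frac{\delta I}{2}.
\end{equation}
Since $g((S\setminus R)+x)=g(S\setminus R)-D_x(S\setminus R)$, the lemma follows from \eqref{eq:gain} and \eqref{eq:loss}.
\end{proof}

The next section uses Nenadov's Theorem~\ref{thm:nenadov} in the following form. To keep the paper self-contained, we deduce it from Lemma~\ref{lem:offer}.

\begin{lemma}\label{lem:nenadov}
Suppose that $p>0$ and that $X_p$ is complete with probability at least $\theta>0$. If $b+1\le\theta/(700p)$, then Waiter wins the $b$-biased game on $(X,\F)$.
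\end{lemma}

\begin{proof}
Let $r=b+1$. In a position $(C,U)$ take $Z=U$, and let $g(A)$ be $0$ if $C\cup A$ is complete and $1$ otherwise. Initially $\mu\le1-\theta$. Since the board is finite, it suffices to show that, as long as $C$ is not complete, Waiter has an offer that does not increase $\mu$.

If $C$ is not complete, then $\mu>0$. The Efron--Stein inequality gives $\mu(1-\mu)\le p\sum_xI_x$, and so $\sum_xI_x\ge700r\mu$. Suppose that for every $j\ge0$ fewer than $50r\ln2^{j+4}$ elements have influence in $[2^{-j}\mu,2^{1-j}\mu]$. Then
$$
\sum_xI_x\le100r\mu\ln2\sum_{j\ge0}(j+4)2^{-j}=1000r\mu\ln2<700r\mu,
$$
a contradiction. So Lemma~\ref{lem:offer} applies with $\delta=1$ and $I=2^{-j}\mu$ for some $j$, and Waiter offers the resulting set $R$.
\end{proof}

\section{Threshold bias}\label{sec:threshold}

We obtain Theorem~\ref{thm:threshold} from a more precise statement, which allows any winning probability.

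\begin{thm}\label{thm:threshold2}
Suppose that Waiter can beat the random Client in the $q$-biased game on $(X,\F)$ with probability at least $\theta$, where $q+1\ge32\ln|X|$. If $b+1\le\theta(q+1)/5600$, then she has a winning strategy in the $b$-biased game.
\end{thm}

The linear dependence on $\theta$ is best possible, as one sees by letting $\F$ consist of $\theta(q+1)$ singletons.

The idea of the proof is that Waiter's offers to the random Client are of two kinds. If many of the offered elements are good for her, she can offer only good ones instead. If few are good, she is relying on luck, and the same luck can be supplied by giving Client a random set in advance. She can then replace this gift by playing according to Lemma~\ref{lem:nenadov} on a separate part of the board.

\begin{proof}
Put $r=b+1$, $B=q+1$ and $\eta=e^{-B/32}$. Split $X$ into two parts $X'$ and $X''$ by independent fair coin tosses, and let $G=X'_{4/B}$. Each element thus lies in $G$ with probability $2/B$ and in $X''$ with probability $\frac12$, independently of the other elements. For a position $(C,U)$, let $\mathcal A(C,U)$ be the event that
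$$
\big(C\cup(G\cap U),\ U\cap X''\big)\quad\text{is won for the bias }b.
$$
This event depends only on the random choices made for the elements of $U$. Let $w(C,U)$ be the largest probability with which Waiter can beat the random Client from $(C,U)$ when the bias is $q$.

\begin{obs}\label{obs:gift}
Every position satisfies $\Prob(\mathcal A(C,U))\ge(1-\eta)^{\lfloor|U|/B\rfloor}\,w(C,U)$.
\end{obs}

\begin{proof}
We use induction on $|U|$. If $C$ is complete, then $\mathcal A(C,U)$ always holds. If $C$ is not complete and $|U|<B$, then $w(C,U)=0$. Otherwise let $R$ be an optimal offer against the random Client, so that $|R|=B$ and
$$
w(C,U)=\frac1B\sum_{x\in R}w(C+x,U\setminus R).
$$
Let $R^*$ be the random set of those $x\in R$ for which $\mathcal A(C+x,U\setminus R)$ holds. It is independent of the choices made for the elements of $R$.

The event $\mathcal A(C,U)$ holds if $R^*\cap G\ne\varnothing$, by monotonicity. It also holds if $|R^*\cap X''|\ge r$, because Waiter can then begin by offering $r$ elements of $R^*\cap X''$.

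Now condition on $R^*$. If $|R^*|\le B/2$, then $R^*$ meets $G$ with probability at least $1-e^{-2|R^*|/B}\ge|R^*|/B$. If $|R^*|>B/2$, then by Chernoff's inequality $|R^*\cap X''|\ge B/8\ge r$ with probability at least $1-\eta$. In both cases the conditional probability of $\mathcal A(C,U)$ is at least $(1-\eta)|R^*|/B$. Therefore
$$
\Prob(\mathcal A(C,U))\ge\frac{1-\eta}{B}\sum_{x\in R}\Prob\big(\mathcal A(C+x,U\setminus R)\big),
$$
and the induction hypothesis completes the proof.
\end{proof}

As $\eta\le1/|X|$ and $B\ge2$, the observation gives $\Prob(\mathcal A(\varnothing,X))\ge\theta/2$. Fix a partition $X=X'\cup X''$ for which this bound holds conditionally on the partition, and let
$$
\mathcal G=\{A\subset X':\ (A,X'')\text{ is won for the bias }b\}.
$$
This family is increasing, and $\Prob(X'_{4/B}\in\mathcal G)\ge\theta/2$. Waiter plays in two stages.

\medskip

{\bf Stage I:} Offering only elements of $X'$, she forces Client's set into $\mathcal G$.

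\smallskip

{\bf Stage II:} Offering only elements of $X''$, she forces Client's set to become complete.

\medskip

{\bf Strategy discussion:} Stage~I is possible by Lemma~\ref{lem:nenadov} for the game $(X',\mathcal G)$, since $r\le\theta B/5600=(\theta/2)/(700\cdot4/B)$. At its end no element of $X''$ has been offered. So Stage~II is possible by the definition of $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $q=b_{RC}(\F)$. We may assume that $q\ge1$, so that $|X|\ge2$, and that $q+1\ge32\ln|X|$. Waiter has no winning strategy for the bias $b_{WC}(\F)+1$. Hence Theorem~\ref{thm:threshold2} with $\theta=\frac12$ gives
\[
q<11200\,(b_{WC}(\F)+2)\le11200\,(b_{WC}(\F)+3\ln|X|).\qedhere
\]
\end{proof}

\section{Number of rounds}\label{sec:speed}

The strategy of the previous section may use most of the board. To win quickly, Waiter has to take the cost of searching into account. Theorems~\ref{thm:speed} and~\ref{thm:query} both follow from the next statement.

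\begin{thm}\label{thm:main}
Let $0<\eps,\theta\le1$ and let $b,t$ be positive integers. Suppose that some query algorithm for $X_p$ makes at most $t$ hits and succeeds with probability at least $\theta$. If
$$
0<p(b+1)\le\frac{\eps^3\theta}{2\cdot10^6\,\ln^2(2t/\eps)},
$$
then $\tau_{WC}(\F,b)\le(1+\eps)t$.
\end{thm}

We need two facts about query algorithms. The first is a form of sprinkling. To \emph{test} an element with probability $\pi$ means to obtain an answer that is positive with probability $\pi$, conditionally on the answers to all earlier tests.

\begin{obs}\label{obs:test}
A query algorithm for $X_p$ can simulate any adaptive sequence of tests in which the probabilities used for each element add up to at most $p$. Its hits are exactly the elements that receive a positive answer.
\end{obs}

\begin{proof}
The algorithm chooses independent uniform numbers $u_x\in[0,p]$. Put $\xi_x=u_x$ if $x\in X_p$, and $\xi_x=\infty$ otherwise. Then $\Prob(\xi_x\le s)=s$ for $s\le p$. To decide whether $\xi_x\le s$, the algorithm needs to query $x$ only if $u_x\le s$, and this gives a hit precisely when $\xi_x\le s$.

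Suppose the earlier tests of $x$ have shown that $\xi_x>s$, where initially $s=0$. The next test then asks whether $\xi_x\le s+\pi(1-s)$. After a positive answer, any further tests of $x$ are coin tosses.
\end{proof}

The second fact is that a larger density raises the success probability without any extra hits. The proof simulates the algorithm conditioned on success, that is, it uses Doob's transform.

\begin{lemma}\label{lem:boost}
Suppose that an algorithm for $X_p$ makes at most $t$ hits and succeeds with probability at least $\theta$. Let $0<\delta<1$ and $\rho=p/(\delta\theta)\le1$. Then some algorithm for $X_\rho$ makes at most $t$ hits and succeeds with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
By fixing its random choices, we may assume that the given algorithm is a decision tree, with root $u_0$. For a node $u$, let $P(u)$ be the probability of reaching $u$, and let $s(u)$ be the probability of success from $u$. If $u$ queries $x$, denote by $u^+$ and $u^-$ its children for the positive and the negative answer. Then $s(u)=ps(u^+)+(1-p)s(u^-)$.

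The new algorithm also walks down the tree. It stops at a leaf or at the first node with $s(u)<\delta\theta$. At any other node $u$ it tests $x$ with probability $ps(u^+)/s(u)\le\rho$, and moves to $u^+$ or $u^-$ according to the answer. A node $u$ that it can reach is reached with probability $P(u)s(u)/s(u_0)$. The stopping nodes form an antichain, so those with $s(u)<\delta\theta$ have total probability at most $\delta$. All other stopping nodes are successful leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
$$
r=b+1,\qquad\delta=\frac{\eps}{10},\qquad\rho=\frac{p}{\delta\theta},\qquad N=\Big\lfloor\frac{2\cdot10^4\,r}{\eps}\ln^2\frac{2t}{\eps}\Big\rfloor.
$$
The assumption on $p$ gives $\rho N\le\delta$. In particular, $\rho\le\delta/(250r)$.

For a position $(C,U)$, consider query algorithms for $U_\rho$. Charge such an algorithm $1$ for every hit, and a penalty of $2t$ if, when it stops, its hits together with $C$ do not form a complete set. Let $V(C,U)$ be the least possible expected charge. It is attained by a deterministic algorithm, it lies in $[0,2t]$, and it does not increase when $C$ or $U$ is enlarged. By Lemma~\ref{lem:boost},
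\begin{equation}\label{eq:start}
V(\varnothing,X)\le(1+2\delta)t.
\end{equation}

\medskip

{\bf Strategy:} As long as Client's set is not complete, Waiter makes an offer after which $V$ has dropped by at least $1-4\delta$, whichever element Client keeps.

\medskip

Since $V\ge0$, this strategy wins within $(1+2\delta)t/(1-4\delta)\le(1+\eps)t$ rounds. We have to show that the required offers exist.

\medskip

{\bf Strategy discussion:} We start with two properties of $V$.

\begin{obs}\label{obs:V}
Let $(C,U)$ be a position.
\begin{enumerate}
\item[(a)] For every $Z\subset U$,
$$
\E V(C\cup Z_\rho,U\setminus Z)\le V(C,U)\le\E V(C\cup Z_\rho,U\setminus Z)+\rho|Z|.
$$
\item[(b)] If an optimal algorithm for $(C,U)$ queries $x$ with probability $\lambda$, then
$$
V(C,U-x)-V(C+x,U-x)\ge\lambda.
$$
\end{enumerate}
\end{obs}

\begin{proof}
For the first inequality in (a), fix $Z_\rho$, run an optimal algorithm for $(C,U)$, and answer its queries in $Z$ free of charge. This is an algorithm for $(C\cup Z_\rho,U\setminus Z)$, and it never pays more than the original one. For the second inequality, query all of $Z$ first and then continue optimally.

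For (b), apply the first argument with $Z=\{x\}$. The expected charge saved on $x$ is $\rho\lambda$, because the decision to query $x$ is independent of whether $x\in U_\rho$. Hence
$$
\rho\lambda+\rho V(C+x,U-x)+(1-\rho)V(C,U-x)\le V(C,U)\le V(C,U-x),
$$
and (b) follows by rearranging.
\end{proof}

Now let $(C,U)$ be a position that arises under Waiter's strategy, with $C$ not complete. By \eqref{eq:start} we have $V(C,U)\le(1+2\delta)t$. Take an optimal deterministic algorithm for $(C,U)$, and follow it while all answers are negative. If it stopped after fewer than $N$ such queries, it would pay the penalty with probability at least $1-\rho N\ge1-\delta$. This is impossible, as $2(1-\delta)t>(1+2\delta)t$.

So let $Z$ be the set of the first $N$ elements queried along this branch. Each of them is queried with probability at least $1-\delta$. Define
$$
g(A)=V(C\cup A,U\setminus Z)\qquad\text{for }A\subset Z,
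$$
and use the notation of Section~\ref{sec:offer} with density $\rho$. The function $g$ is non-increasing, and $\mu\le V(C,U)\le2t$ by Observation~\ref{obs:V}(a). For $x\in Z$, the same observation applied to $Z-x$ gives
$$
\E g(S-x)\ge V(C,U-x)-\delta\qquad\text{and}\qquad\E g(S+x)\le V(C+x,U-x).
$$
Together with Observation~\ref{obs:V}(b), this shows that
$$
1-2\delta\le I_x\le2t\qquad\text{for every }x\in Z.
$$

This range is covered by at most $\log_2(5t)$ intervals $[I,2I]$ with $I\ge1-2\delta\ge\frac45$. We have $\log_2(5t)\le4.4\ln(2t/\eps)$ and $\ln(400t/\eps)\le9\ln(2t/\eps)$. So one of the intervals contains the influences of at least
$$
\frac{N}{\log_2(5t)}\ge\frac{500r}{\eps}\ln\frac{400t}{\eps}\ge\frac{50r}{\delta}\ln\frac{16\mu}{\delta I}
$$
elements. For this interval $I\le2\mu$, since it contains an influence. Waiter offers the set $R\subset Z$ given by Lemma~\ref{lem:offer}.

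Suppose that Client keeps $x\in R$. Observation~\ref{obs:V}(a), applied to the new position and the set $Z\setminus R$, yields
\begin{align*}
V(C+x,U\setminus R)&\le\E g\big((S\setminus R)+x\big)+\rho N\\
&\le V(C,U)-(1-\delta)(1-2\delta)+\delta\le V(C,U)-(1-4\delta).\qedhere
\end{align*}
\end{proof}

It remains to pass from the random Client to queries.

\begin{lemma}\label{lem:simulate}
Suppose that Waiter can beat the random Client in the $q$-biased game within $t$ rounds with probability at least $\theta$, and let $\ln(2t)/(q+1)\le p\le1$. Then some algorithm for $X_p$ makes at most $t$ hits and at most $t(q+1)$ queries, and succeeds with probability at least $\theta/2$.
\end{lemma}

\begin{proof}
Follow Waiter's strategy for at most $t$ rounds. Query the elements of each offer in a random order until the first hit, and treat this hit as Client's choice. If there is no hit, stop. In each round a hit occurs with probability $1-(1-p)^{q+1}\ge1-\frac1{2t}$, and it is then uniformly distributed on the offer. So every play of at most $t$ rounds is reproduced with at least half of its probability in the game.
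\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:speed} and~\ref{thm:query}]
We may assume that $\eps\le1$. Note that $\ln(2t/\eps)$ is at most a constant times $\ln(2t)$, where the constant depends only on $\eps$. Thus Theorem~\ref{thm:query}(a) is the case $\theta=\frac12$ of Theorem~\ref{thm:main}. Theorem~\ref{thm:query}(b) is the case $\theta=1$ of Lemma~\ref{lem:simulate}. For Theorem~\ref{thm:speed}, apply Lemma~\ref{lem:simulate} with $p=\ln(2t)/(q+1)$, and then Theorem~\ref{thm:main} with $\theta=\frac14$.
\end{proof}

\section{A game with shortcuts}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. The game is a race down a tree that has shortcuts of $m$ different lengths. Against the random Client, Waiter profits from all lengths at once. A perfect Client makes her save up shortcuts until they fill an offer, and by then most of them are no longer useful.

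\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $H=m^m$, $r=4H^2$ and $b=r-1$. We construct a rooted tree in which every node has a \emph{level}. The root has level $0$, and nodes of level at least $H$ are leaves. Every other node has $Kb+1$ children. The \emph{length} of a child is the amount by which its level exceeds that of its parent. For each $1\le i\le m$, exactly $r/(4m^i)$ of the children have length $m^i$. These are at most $r/2$ children in total, and the remaining ones have length $1$.

The board consists of all nodes except the root. The winning sets are the paths from a child of the root to a leaf.

Against the random Client with bias $Kb$, Waiter starts at the root and always offers the children of the node that Client took last. She wins within $H$ rounds. In every round the level grows in expectation by at least $mr/(4(Kb+1))\ge m/(4K)$, and the final level is below $2H$. By Wald's identity the expected number of rounds is at most $8HK/m$. Markov's inequality now gives
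$$
t=\tau_{RC}(\F,Kb)\le\min\{H,\,16HK/m\}.
$$
It therefore suffices to give a strategy with which Client, for the bias $b$, makes the game last at least $H/5$ rounds.

\medskip

{\bf Client's strategy:} Call a node \emph{active} if it is the root, or if Client holds it together with all its ancestors other than the root. Call a node \emph{blocked} if it is a proper ancestor of a node that Client holds. Client ignores the blocked nodes of the offer. Among the others he takes a node whose parent is not active, if there is one. Otherwise he takes a node of smallest level.

\medskip

{\bf Strategy discussion:} During the first $H$ rounds at most $H^2$ nodes are blocked, so every offer contains at least $r/2$ unblocked nodes. Suppose that Waiter wins in round $s\le H$. Client never takes a blocked node, so in each round only the node he takes can become active. Hence at most $s$ nodes are active before the last round.

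Let the \emph{record} be the largest level of an active node. It grows from $0$ to at least $H$. Rounds in which it grows by at most $1$ contribute at most $s$ to this growth.

Consider a round in which the record grows from $h$ to $h'$, where $m^{i-1}<h'-h\le m^i$ for some $1\le i\le m$. By Client's strategy, at least $r/2$ of the offered nodes have an active parent and level at least $h'$. All of these have length at least $m^i$. We distinguish two cases.

\smallskip

{\bf Case 1.} At least $r/4$ of these nodes have length at least $m^{i+1}$. The nodes that are active before the last round have at most $sr/(2m^{i+1})$ such children in total, and no node is offered twice. So for each $i$ this case occurs at most $2s/m^{i+1}$ times. Summing over $i$, these rounds contribute at most $2s$.

\smallskip

{\bf Case 2.} At least $r/4$ of these nodes have length exactly $m^i$. Then they have at least $m^i$ different active parents, whose levels lie in the interval $J=[h'-m^i,h']$. So the length of $J$ is at most the number of active nodes with level in $J$. Also $[h,h']\subset J$.

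From the intervals $J$ of all such rounds, choose a minimal subfamily with the same union. It covers no point more than twice, so the union has measure at most $2s$. The intervals $(h,h']$ of different rounds are disjoint. Hence these rounds also contribute at most $2s$.

\smallskip

Altogether $H\le5s$, as required.
\end{proof}

\section{Biased games on $K_n$}\label{sec:Kn}

Both results in this section are now statements about random graphs. For trees we use the following two tools. A path in a tree is \emph{bare} if all its inner vertices have degree $2$. A probability distribution on subsets of $X$ is \emph{$\sigma$-spread} if its random set contains any given $A\subset X$ with probability at most $\sigma^{|A|}$.

\begin{lemma}[Lemma 2.1 in~\cite{Kr10}]\label{lem:bare}
A tree with $n$ vertices and at most $m$ leaves contains at least $\frac{n}{k+1}-(2m-2)$ vertex disjoint bare paths of length $k$.
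\end{lemma}

\begin{thm}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}]\label{thm:fknp}
Suppose that $\F\subset2^X$ consists of sets of size at most $\ell$ and supports a $\sigma$-spread distribution. If $\ell\ge2$ and $\pi/(\sigma\ln\ell)\to\infty$, then $X_\pi$ contains a member of $\F$ with probability $1-o(1)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Write $\Delta=\Delta(T)$, and suppose first that $b\Delta\le n/\ln^9n$. The lower bound $n-1$ is trivial. Put
$$
p=\frac{\Delta\ln^6n}{n},\qquad m=\Big\lceil\frac{n}{\ln^3n}\Big\rceil,\qquad k=\lceil\ln n\rceil,\qquad\pi=\frac{\ln^2n}{m}.
$$
Since $pb\le\ln^{-3}n$, by Theorem~\ref{thm:query}(a) it is enough to show that $\tau_Q(\F_T,p)\le(1+o(1))n$. We describe an algorithm in terms of tests, as Observation~\ref{obs:test} allows.

As in~\cite{Kr10}, we set aside either leaves or bare paths. If $T$ has at least $m$ leaves (Case~A), delete $m$ of them. Otherwise (Case~B), Lemma~\ref{lem:bare} provides $\lceil m/(k-1)\rceil$ vertex disjoint bare paths of length $k$, and we delete their inner vertices. Let $T'$ be the remaining forest. The number $w$ of deleted vertices satisfies $m\le w\le m+k$.

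\medskip

{\bf Stage I:} Embed $T'$ one component at a time, placing the root of each component on an unused vertex. To embed the children of an embedded vertex, test the edges from its image to unused vertices with probability $p/2$ each, until enough tests have been positive.

\smallskip

{\bf Stage II:} Let $W$ be the set of the $w$ unused vertices. In Case~A, for every deleted leaf and every $z\in W$, test the edge from $z$ to the image of the leaf's neighbour with probability $\pi$. In Case~B, call the images of the ends of the chosen paths \emph{terminals}, and test every edge spanned by $W$ and the terminals with probability $\pi$.

\medskip

{\bf Discussion:} An edge is tested at most once in Stage~I and at most $\Delta$ times in Stage~II. As $p/2+\Delta\pi\le p$, the tests are admissible.

In Stage~I there are always at least $m$ unused vertices, and $mp/2\ge\frac12\Delta\ln^3n$. By Chernoff's inequality and a union bound, this stage succeeds with probability $1-o(1)$. It makes fewer than $n$ hits. The expected number of hits in Stage~II is at most $2m^2\pi=O(n/\ln n)$, so with probability $1-o(1)$ there are $o(n)$ of them. It remains to check that Stage~II completes the embedding with probability $1-o(1)$.

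In Case~A, the positive tests form a random bipartite graph of density $\pi$ between the deleted leaves and $W$. Since $\pi m/\ln m\to\infty$, it has a perfect matching with probability $1-o(1)$, see~\cite{JLR}.

In Case~B, a uniformly random bijection from the deleted vertices to $W$ defines a system of paths that completes the embedding. We show that this distribution is spread. Let $A$ be a set of $s$ edges that lies in at least one such system. Let $a$ and $c$ be the numbers of components of $A$ with no terminal and with two terminals, respectively. Then $a\le s$ and $c\le s/k$, and $A$ covers $j=s+a-c$ vertices of $W$.

If the random system contains $A$, then the preimage of a component with a terminal is determined, and there are at most $2w$ possibilities for the preimage of any other component. The probability of this event is therefore at most
$$
(2w)^a\,\frac{(w-j)!}{w!}\le(2w)^a\Big(\frac ew\Big)^{s+a-c}\le(2e)^s\Big(\frac ew\Big)^sn^{s/k}\le\Big(\frac{2e^3}{w}\Big)^s.
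$$
So the distribution is $(2e^3/w)$-spread, and Theorem~\ref{thm:fknp} applies with $\ell=n$. This proves the first statement.

\smallskip

Now let $b\Delta\ge n\ln n$. If $b\ge n$, the game has fewer than $n-1$ rounds, and Client wins. Otherwise $\Delta>\ln n$. Whatever Waiter does, the random Client obtains a given set of $\Delta$ edges with probability at most $(b+1)^{-\Delta}$. Hence he obtains a vertex of degree at least $\Delta$ with probability at most
$$
n\Big(\frac{en}{b\Delta}\Big)^{\Delta}\le n\Big(\frac{e}{\ln n}\Big)^{\ln n}<1.
$$
So Waiter has no winning strategy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Note that $\gamma\ge1$, since finding a single edge takes $\Omega(1/p)$ queries. Let $p=1/(b\ln^3b)$, and take an algorithm that finds $H$ with probability at least $\frac12$ using $f=f(H,p)=b^{\gamma+o(1)}$ queries. It touches at most $2f$ vertices, so it can be run on $K_n$. Stop it when it has made $t=\lceil4pf\rceil$ hits. By Markov's inequality it still succeeds with probability at least $\frac14$. Theorem~\ref{thm:main} with $\eps=1$ gives
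$$
\tau_{WC}(\F_{n,H},b)\le2t=b^{\gamma-1+o(1)}.
$$

Conversely, let $\tau=\tau_{WC}(\F_{n,H},b)$, so that $\tau\le b^\gamma$ for large $b$. Apply Lemma~\ref{lem:simulate} with $\theta=1$ and $p'=\ln(2b^\gamma)/b$. This gives $\tau(b+1)\ge f(H,p')=b^{\gamma+o(1)}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

{\bf Comparison with Maker.} Following Beck, it was conjectured in~\cite{CMP} that Waiter wins every unbiased game that Maker wins as the second player. Knox~\cite{Knox} found a counterexample, and Carmesin and Mogge~\cite{CM} recently proposed modified games to repair the statement. In~\cite{CGHHMM} it is asked whether Maker can ever be faster than Waiter. In the spirit of our results, we note that neither failure can occur if Breaker's bias is doubled. The argument is short, but we have not seen it recorded.

\begin{obs}
If Maker, playing second against a Breaker with bias $2b$, can win on $(X,\F)$ within $t$ moves, then $\tau_{WC}(\F,b)\le t$.
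\end{obs}

\begin{proof}
Waiter maintains an imaginary Maker-Breaker game in which Maker follows her winning strategy and holds exactly Client's elements. Before each round it is Breaker's turn, and the discarded elements are those of Breaker together with a set $D$ of at most $b$ further elements. Initially $D=\varnothing$.

For $i=1,\dots,b+1$, let $x_i$ be Maker's reply if Breaker takes $D\cup\{x_1,\dots,x_{i-1}\}$. This move of Breaker is legal, and a reply exists because Maker's strategy wins. Waiter offers $x_1,\dots,x_{b+1}$. If Client keeps $x_i$, she plays the corresponding two moves in the imaginary game and sets $D=\{x_{i+1},\dots,x_{b+1}\}$.
\end{proof}

\begin{question}
Can the factor $2$ be replaced by a smaller constant when $b$ is large?
\end{question}

{\bf The logarithmic terms.} Theorem~\ref{thm:threshold} says nothing about games with $b_{RC}(\F)=O(\ln|X|)$. The term $\ln|X|$ enters only when we split the board at random, and we expect that it is not needed.

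\begin{conj}
There is a constant $K$ such that $b_{RC}(\F)\le K(b_{WC}(\F)+1)$ for every $\F$.
\end{conj}

For the number of rounds a gap remains between Theorems~\ref{thm:speed} and~\ref{thm:example}. Of the three logarithms in our upper bound, one comes from Lemma~\ref{lem:simulate}, one from the interactions in Lemma~\ref{lem:offer}, and one from the number of scales of influence. Only the last of these appears in the game of Section~\ref{sec:example}.

\begin{problem}
Determine the smallest factor that can replace $\ln^3(2t)$ in Theorem~\ref{thm:speed}. Is it of order $\ln t/\ln\ln t$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Beck} J.~Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BL} M.~Bednarska and T.~\L uczak, Biased positional games for which random strategies are nearly optimal, \emph{Combinatorica} 20 (2000), 477--488.

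\bibitem{BB} M.~Bednarska-Bzd\k{e}ga, On weight function methods in Chooser--Picker games, \emph{Theoret. Comput. Sci.} 475 (2013), 21--33.

\bibitem{BHKL} M.~Bednarska-Bzd\k{e}ga, D.~Hefetz, M.~Krivelevich and T.~\L uczak, Manipulative waiters with probabilistic intuition, \emph{Combin. Probab. Comput.} 25 (2016), 823--849.

\bibitem{BHL} M.~Bednarska-Bzd\k{e}ga, D.~Hefetz and T.~\L uczak, Picker--Chooser fixed graph games, \emph{J. Combin. Theory Ser. B} 119 (2016), 122--154.

\bibitem{CM} J.~Carmesin and Y.~Mogge, Stotting in positional games, arXiv:2605.29851 (2026).

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, Biased positional games, \emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{CGHHMM} D.~Clemens, P.~Gupta, F.~Hamann, A.~Haupt, M.~Mikala\v{c}ki and Y.~Mogge, Fast strategies in Waiter-Client games, \emph{Electron. J. Combin.} 27(3) (2020), P3.57.

\bibitem{CFGH} D.~Conlon, J.~Fox, A.~Grinshpun and X.~He, Online Ramsey numbers and the subgraph query problem, in: \emph{Building Bridges II}, Springer, 2019, 159--194.

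\bibitem{CMP} A.~Csernenszky, C.~I.~M\'andity and A.~Pluh\'ar, On Chooser--Picker positional games, \emph{Discrete Math.} 309 (2009), 5141--5146.

\bibitem{Dv} V.~Dvo\v{r}\'ak, Waiter-Client clique-factor game, arXiv:2202.00413 (2022).

\bibitem{FKSV} A.~Ferber, M.~Krivelevich, B.~Sudakov and P.~Vieira, Finding Hamilton cycles in random graphs with few queries, \emph{Random Structures Algorithms} 49 (2016), 635--668.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{GS} J.~Groschwitz and T.~Szab\'o, Sharp thresholds for half-random games I, \emph{Random Structures Algorithms} 49 (2016), 766--794.

\bibitem{HKSS} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, \emph{Positional Games}, Birkh\"auser, 2014.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

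\bibitem{Knox} F.~Knox, Two constructions relating to conjectures of Beck on positional games, arXiv:1212.3345 (2012).

\bibitem{Kr10} M.~Krivelevich, Embedding spanning trees in random graphs, \emph{SIAM J. Discrete Math.} 24 (2010), 1495--1500.

\bibitem{Kr11} M.~Krivelevich, The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$, \emph{J. Amer. Math. Soc.} 24 (2011), 125--131.

\bibitem{KK} M.~Krivelevich and G.~Kronenberg, Random-player Maker-Breaker games, \emph{Electron. J. Combin.} 22(4) (2015), P4.9.

\bibitem{Ne23} R.~Nenadov, Probabilistic intuition holds for a class of small subgraph games, \emph{Proc. Amer. Math. Soc.} 151 (2023), 1495--1501.

\bibitem{Ne26} R.~Nenadov, Probabilistic and game thresholds, arXiv:2610.30730 (2026).

\end{thebibliography}

\end{document}
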